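\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\varepsilon}

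\begin{document}

\title[Derivations of Calkin and groupoid algebras on $\ell_p$]
{Derivations of Calkin and\\ groupoid algebras on $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper settles the derivation problem for the Calkin algebras of $\ell_p$,
$1\le p<\infty$, and of $c_0$: all their derivations are inner. This is deduced
from a Banach-algebra version of Sakai's theorem on simple $C^*$-algebras. We
prove that every derivation of a unital Banach algebra with a simple ultrapower
is inner. The proof uses neither an involution nor positivity, and rests on the
growth of the automorphism group in complex time. A spatial form of the argument
recovers Sakai's theorem and gives the same conclusion, for $1<p<\infty$, for
reduced $L^p$-algebras of minimal, topologically principal, Hausdorff \'etale
groupoids with compact unit space. These include the $L^p$ Cuntz, spatial UHF and
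irrational rotation algebras. Simplicity alone does not suffice: for every
$1\le p<\infty$ we construct a simple unital $L^p$-operator algebra with an outer
derivation.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Bounded derivations of a Banach algebra $A$ are the generators of its
norm-continuous automorphism groups. The derivation problem for $A$ asks whether
all of them are inner, that is, whether the Hochschild cohomology group
$H^1(A,A)$ vanishes. Two positive answers are among the basic results on operator
algebras. The first, due to Kadison and Sakai \cite{Kadison,Sakai66}, concerns
von Neumann algebras. The second, due to Sakai \cite{Sakai68}, concerns simple
unital $C^*$-algebras. It applies, in particular, to the Calkin algebra of a
separable Hilbert space. This is far from formal, since the corresponding
assertion for automorphisms of the Calkin algebra is independent of ZFC, see
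\cite{PW} and \cite{Farah}.

Much less is known away from Hilbert space. Derivations of the algebra $\cL(X)$
of all bounded operators on a Banach space $X$ are inner, by an argument with
rank-one operators, see \cite{Chernoff}. These operators disappear in the Calkin
algebra
\[
        \cQ(X):=\cL(X)/\cK(X),
\]
and there is no evident way to lift a derivation of $\cQ(X)$ to $\cL(X)$. The
$C^*$-algebraic arguments are not available either. They implement a derivation
in a von Neumann algebra and then use positivity to show that the implementing
element lies in the original algebra, see \cite{Sakai68} and \cite{OP}.

Our aim is to decide whether Sakai's theorem holds for the simple algebras
$\cQ(\ell_p)$ and $\cQ(c_0)$, and for the $L^p$ analogues of the standard simple
$C^*$-algebras studied in \cite{Phillips1,GL,CGT,BKM}. We know of no printed
source for this question, and of no earlier answer for any $p\neq2$. We show
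that the answer is affirmative.

The property of $\cQ(\ell_p)$ which matters is a quantitative form of
simplicity. Every element $x$ of norm one admits a decomposition
\[
        1=\sum_{i=1}^n u_ixv_i,
        \qquad
        \sum_{i=1}^n\|u_i\|\,\|v_i\|\le C,
\]
with $C$ independent of $x$. We prove that in any unital Banach algebra with this
property all derivations are inner. The main step is valid in every Banach
algebra. Given a bounded derivation $\delta$, we consider a point $w\in\C$ at
which
\[
        \|\exp(w\delta)\|\,e^{-\e|w|^2}
\]
is maximal. This produces an element $x$ of norm one and a scalar $\lambda$ such
that $\delta(xbx)-\lambda xbx$ is uniformly small for $\|b\|\le1$. A
decomposition of the identity through $x$ then yields an inner derivation close
to $\delta$.

The paper has four sections. Section~\ref{general} contains the general theory.
After recalling the $C^*$-algebraic results, we prove the growth lemma and two
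innerness theorems. The first is the one just described. The second concerns
algebras of operators, and replaces the bound on $\sum\|u_i\|\|v_i\|$ by a bound
on the map $T\mapsto\sum u_iTv_i$.

Section~\ref{calkin} deals with Calkin algebras. We show that every derivation
$\delta$ of $\cQ(\ell_p)$ or $\cQ(c_0)$ is implemented by an element of norm at
most $\|\delta\|$. For $1<p<\infty$ we also compute the numerical range of
$\delta$.

Section~\ref{examples} treats $L^p$-operator algebras. We prove innerness for
reduced groupoid algebras, and then construct a simple unital $L^p$-operator
algebra with an outer derivation. For $p=2$ this shows that Sakai's theorem fails
for non-selfadjoint algebras of Hilbert-space operators.
Section~\ref{extensions} comments on the scope of the method.

\section{Derivations of simple Banach algebras}\label{general}

\subsection{Notation and conventions}

All spaces and algebras are complex, and $\|1\|=1$ in every unital Banach
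algebra. We write $\cL(X)$ and $\cK(X)$ for the bounded and the compact operators
on a Banach space $X$, and $\pi:\cL(X)\to\cQ(X)$ for the quotient map. The pairing
$\ip{\xi}{\xi^*}$ of $X$ with $X^*$ is bilinear. Except in
Remark~\ref{rem:sakai}, $T^*$ is the Banach-space adjoint of $T$.

A \emph{derivation} of an algebra $A$ is a linear map $\delta:A\to A$ satisfying
\[
        \delta(ab)=\delta(a)b+a\delta(b)\qquad(a,b\in A).
\]
It is \emph{inner} if $\delta=\ad d$ for some $d\in A$, where
$(\ad d)(a):=[d,a]=da-ad$, and \emph{outer} otherwise. If $\delta$ is a bounded
derivation of a Banach algebra, then
\[
        \alpha_z:=\exp(z\delta)\qquad(z\in\C)
\]
is a group of automorphisms which is an entire function of $z$.

We use two standard facts. First, every derivation of a semisimple Banach algebra
is bounded \cite{JS}. This applies to simple unital Banach algebras. Second, if
$\mu$ lies in the boundary $\partial\sigma(d)$ of the spectrum of an element $d$
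of a unital Banach algebra, then
\begin{equation}\label{eq:divisor}
        \inf\{\|(d-\mu1)y\|:\ \|y\|=1\}=0,
\end{equation}
see \cite[\S2]{BD}.

\subsection{The $C^*$-algebra case}

The following results are the model for what we prove below. They are not used
in the proofs of our theorems.

\begin{theorem}[\cite{Kadison,Sakai66,Sakai68}]\label{thm:classical}
Let $\delta$ be a derivation of a $C^*$-algebra $A\subset\cL(H)$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is $D\in\cL(H)$ such that $\delta(a)=[D,a]$ for all $a\in A$;
\item if $A$ is a von Neumann algebra, or is simple and unital, then $\delta$ is
inner.
\end{enumerate}
\end{theorem}

\subsection{Growth of the automorphism group}

Near a point of maximal growth an entire function behaves like an exponential.
This is the principle behind the Wiman--Valiron method, see \cite{Hayman}. The
next lemma combines an elementary form of it with the multiplicativity of
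$\alpha_z$.

\begin{lemma}\label{lem:growth}
Let $\delta$ be a bounded derivation of a non-zero Banach algebra $A$, and let
$\e>0$. Then there exist $x\in A$ with $\|x\|=1$ and $\lambda\in\C$ such that
\begin{equation}\label{eq:growth}
        \|e^{-\lambda z}\alpha_z(xbx)\|\le 2e^{\e|z|^2}\|b\|
        \qquad(b\in A,\ z\in\C).
\end{equation}
\end{lemma}

\begin{proof}
The function $z\mapsto\|\alpha_z\|e^{-\e|z|^2}$ is positive and continuous. It
vanishes at infinity, because $\|\alpha_z\|\le e^{|z|\|\delta\|}$. Let $w\in\C$
be a point where it attains its maximum, and put $\lambda:=2\e\overline w$.
Comparing the value at $w$ with the values at $-w$ and at $w+z$, we obtain
\begin{equation}\label{eq:max}
        \|\alpha_{-w}\|\le\|\alpha_w\|,
        \qquad
        \|\alpha_{w+z}\|\le\|\alpha_w\|\,|e^{\lambda z}|\,e^{\e|z|^2}.
\end{equation}
Choose $a\in A$ such that $x:=\alpha_w(a)$ has norm one and
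$\|a\|^2\|\alpha_w\|^2\le2$. For every $b\in A$ we have
\[
        \alpha_z(xbx)=\alpha_{w+z}\bigl(a\,\alpha_{-w}(b)\,a\bigr).
\]
Hence, by \eqref{eq:max},
\[
        \|\alpha_z(xbx)\|
        \le\|\alpha_{w+z}\|\,\|\alpha_{-w}\|\,\|a\|^2\|b\|
        \le2\,|e^{\lambda z}|\,e^{\e|z|^2}\|b\|.
        \qedhere
\]
\end{proof}

The estimate \eqref{eq:growth} concerns only the subspace $xAx$. A decomposition
of the identity carries it over to the whole algebra.

\begin{lemma}\label{lem:approx}
Let $\delta$ be a bounded derivation of a unital Banach algebra $A$. Let
$\lambda\in\C$, and let $x,u_1,\dots,u_n,v_1,\dots,v_n\in A$ satisfy
$\sum_iu_ixv_i=1$. For $b\in A$ put
\begin{equation}\label{eq:F}
        F_b(z):=e^{-\lambda z}\sum_{i,j=1}^n u_i\,\alpha_z(xv_ibu_jx)\,v_j .
\end{equation}
Suppose that, for some $M,\e>0$,
\[
        \|F_b(z)\|\le Me^{\e|z|^2}\|b\|\qquad(b\in A,\ z\in\C).
\]
Then there exists $d\in A$ such that $\|\delta-\ad d\|\le6M\sqrt\e$.
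\end{lemma}

\begin{proof}
The function $F_b$ is entire. Cauchy's estimate on the circle $|z|=\e^{-1/2}$
gives
\begin{equation}\label{eq:cauchy}
        \|F_b'(0)\|\le3M\sqrt\e\,\|b\|.
\end{equation}
By the assumption on $u_i$ and $v_i$,
\begin{equation}\label{eq:b}
        b=\sum_{i,j}u_i\,(xv_ibu_jx)\,v_j,
\end{equation}
and therefore
\[
        F_b'(0)=-\lambda b+\sum_{i,j}u_i\,\delta(xv_ibu_jx)\,v_j .
\]
Set
\[
        d:=\sum_i\delta(u_i)xv_i,
        \qquad
        d':=\sum_ju_jx\delta(v_j).
\]
Applying the Leibniz rule to the three factors in \eqref{eq:b}, we get
\[
        \delta(b)=db+\lambda b+F_b'(0)+bd'.
\]
For $b=1$ this reads $d+\lambda1+d'=-F_1'(0)$. Consequently,
\[
        \delta(b)-[d,b]=F_b'(0)-bF_1'(0),
\]
and the assertion follows from \eqref{eq:cauchy}.
\end{proof}

\subsection{Uniformly simple algebras}

The element $x$ in Lemma~\ref{lem:growth} depends on $\e$. We therefore need a
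bound for the decomposition which does not depend on $x$.

\begin{definition}
A unital Banach algebra $A$ is \emph{uniformly simple}, with constant $C$, if for
every $x\in A$ with $\|x\|=1$ there are finitely many $u_i,v_i\in A$ such that
\begin{equation}\label{eq:us}
        \sum_iu_ixv_i=1,
        \qquad
        \sum_i\|u_i\|\,\|v_i\|\le C.
\end{equation}
\end{definition}

In such an algebra the inner derivations form a closed subspace, by the next
lemma. Estimates of this kind for ultraprime algebras are due to Cabrera and
Mart\'inez \cite{CM}. In our situation the proof is short.

\begin{lemma}\label{lem:closed}
Let $A$ be uniformly simple with constant $C$, let $d\in A$, and let
$\mu\in\partial\sigma(d)$. Then $\|d-\mu1\|\le C\|\ad d\|$.
\end{lemma}

\begin{proof}
Let $\|y\|=1$, and choose $u_i,v_i$ for $y$ as in \eqref{eq:us}. Then
\[
        d-\mu1=\sum_i[d,u_i]\,yv_i+\sum_iu_i(d-\mu1)yv_i .
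\]
Thus $\|d-\mu1\|\le C\|\ad d\|+C\|(d-\mu1)y\|$, and it remains to use
\eqref{eq:divisor}.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:main}
Let $A$ be a uniformly simple Banach algebra with constant $C$. Then for every
derivation $\delta$ of $A$ there exists $d\in A$ such that
\[
        \delta=\ad d,
        \qquad
        \|d\|\le C\|\delta\|.
\]
\end{theorem}

\begin{proof}
Since $A$ is simple and unital, $\delta$ is bounded. Let $\e>0$. Choose $x$ and
$\lambda$ by Lemma~\ref{lem:growth}, and then $u_i,v_i$ as in \eqref{eq:us}.
Applying \eqref{eq:growth} to each of the elements $v_ibu_j$, we see that the
functions \eqref{eq:F} satisfy
\[
        \|F_b(z)\|
        \le2e^{\e|z|^2}\sum_{i,j}\|u_i\|\,\|v_i\|\,\|b\|\,\|u_j\|\,\|v_j\|
        \le2C^2e^{\e|z|^2}\|b\|.
\]
By Lemma~\ref{lem:approx}, there is an inner derivation within $12C^2\sqrt\e$ of
$\delta$.

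Hence there are $d_k\in A$ with $\|\delta-\ad d_k\|\to0$. By
Lemma~\ref{lem:closed},
\[
        \dist(d_k-d_l,\C1)\le C\|\ad d_k-\ad d_l\|,
\]
so the cosets $d_k+\C1$ converge in $A/\C1$ to some $d+\C1$. Then
$\delta=\ad d$. Replacing $d$ by $d-\mu1$ with $\mu\in\partial\sigma(d)$, we
obtain the norm estimate from Lemma~\ref{lem:closed}.
\end{proof}

Banach algebras with simple ultrapowers were considered by Daws and Horv\'ath
\cite{DH}. The argument of \cite[Proposition~2.2]{DH} shows that the theorem
applies to all of them.

\begin{corollary}\label{cor:ultra}
Let $A$ be a unital Banach algebra whose ultrapower with respect to some free
ultrafilter on $\N$ is simple. Then every derivation of $A$ is inner.
\end{corollary}

\begin{proof}
Suppose that $A$ is not uniformly simple. For each $k$ choose $x_k$ of norm one
for which \eqref{eq:us} has no solution with $C=k$. The sequence $(x_k)$
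represents a non-zero element of the ultrapower. Hence there are $n\in\N$ and
bounded sequences $(u_{i,k})_k$, $(v_{i,k})_k$, $1\le i\le n$, such that
$c_k:=\sum_iu_{i,k}x_kv_{i,k}$ satisfies $\|c_k-1\|\le1/2$ for infinitely many
$k$. For these $k$ the elements $c_k^{-1}u_{i,k}$ and $v_{i,k}$ solve
\eqref{eq:us} with a constant independent of $k$, a contradiction.
\end{proof}

\subsection{A spatial version}

Many finite algebras, such as the CAR algebra, are not uniformly simple, since
they contain projections of arbitrarily small trace. For algebras of operators we
can weaken \eqref{eq:us}, provided that the algebra is large enough to detect
norms in $\cL(X)$.

\begin{theorem}\label{thm:spatial}
Let $A$ be a closed subalgebra of $\cL(X)$ containing $I$. Suppose that there is
$C>0$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $S,T\in\cL(X)$,
\[
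        \|S\|\,\|T\|\le C\sup\{\|SaT\|:\ a\in A,\ \|a\|\le1\}.
\]
\item For every $x\in A$ with $\|x\|=1$ there are finitely many $u_i,v_i\in A$
such that
\[
        \sum_iu_ixv_i=I,
        \qquad
        \Bigl\|\sum_iu_iTv_i\Bigr\|\le C\|T\|\quad(T\in\cL(X)).
\]
\end{enumerate}
Then every $D\in\cL(X)$ satisfying $[D,A]\subset A$ belongs to $A$.
\end{theorem}

\begin{proof}
Let $\delta(a):=[D,a]$ for $a\in A$, so that $\alpha_z(a)=e^{zD}ae^{-zD}$. Let
$\e>0$, and choose $x$ and $\lambda$ by Lemma~\ref{lem:growth}. Since
$\alpha_z(xbx)=(e^{zD}x)\,b\,(xe^{-zD})$, property (a) and \eqref{eq:growth} give
\[
        |e^{-\lambda z}|\,\|e^{zD}x\|\,\|xe^{-zD}\|\le2Ce^{\e|z|^2}.
\]
Choose $u_i,v_i$ as in (b), and put $\Phi(T):=\sum_iu_iTv_i$. The functions
\eqref{eq:F} now factorise:
\[
        F_b(z)=e^{-\lambda z}\,\Phi(e^{zD}x)\;b\;\Phi(xe^{-zD}).
\]
Thus Lemma~\ref{lem:approx} applies with $M=2C^3$. It yields $d\in A$ such that
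\[
        \|[D-d,a]\|\le\eta\|a\|\qquad(a\in A),
        \qquad\text{where }\eta:=12C^3\sqrt\e .
\]

Let $\mu$ be a boundary point of the spectrum of $D-d$ in $\cL(X)$, and put
$S:=D-d-\mu I$. By \eqref{eq:divisor}, there is $T\in\cL(X)$ with $\|T\|=1$ and
$\|ST\|\le\eta$. For $a\in A$ with $\|a\|\le1$ we have
\[
        \|SaT\|\le\|[S,a]T\|+\|aST\|\le2\eta .
\]
Property (a) gives $\dist(D,A)\le\|S\|\le2C\eta$. Letting $\e\to0$, we conclude
that $D\in A$.
\end{proof}

\begin{remark}\label{rem:sakai}
Together with Theorem~\ref{thm:classical}(i), this result contains Sakai's
theorem. Let $A$ be a simple unital $C^*$-algebra acting irreducibly on $H$. Then
(a) holds with $C=1$ by Kaplansky's density theorem. Given $x\in A$ with
$\|x\|=1$, put $y:=(x^*x-\frac12)_+\ne0$ and $g(t):=1/\max\{t,\frac12\}$. By
simplicity there are $c_i\in A$ with $\sum_ic_i^*y^2c_i=I$. The elements
\[
        v_i:=yc_i,\qquad u_i:=v_i^*g(x^*x)x^*
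\]
satisfy (b) with $C=2$, because $\sum_iv_i^*v_i=I$ and $g(x^*x)x^*xy=y$.
\end{remark}

\section{Derivations of the Calkin algebras of $\ell_p$ and $c_0$}\label{calkin}

\subsection{Innerness}

We need one fact on the geometry of sequence spaces. It is obtained by
compressing an operator to a sequence of disjointly supported blocks. The version
with constant one is due to Ware \cite[Lemma~3.3.6]{Ware}, see also
\cite[Proposition~2.9]{DH}.

\begin{lemma}\label{lem:ware}
Let $X=\ell_p$, $1\le p<\infty$, or $X=c_0$. For every $x\in\cQ(X)$ with
$\|x\|=1$ there exist $u,v\in\cQ(X)$ such that $uxv=1$ and $\|u\|\,\|v\|=1$.
\end{lemma}

Thus $\cQ(X)$ is uniformly simple with constant one, and Theorem~\ref{thm:main}
solves the derivation problem for it.

\begin{theorem}\label{thm:calkin}
Let $X=\ell_p$, $1\le p<\infty$, or $X=c_0$. For every derivation $\delta$ of
$\cQ(X)$ there exists $T\in\cL(X)$ such that
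\[
        \delta=\ad\pi(T),
        \qquad
        \|\pi(T)\|\le\|\delta\|.
\]
In particular, $\delta$ lifts to a derivation of $\cL(X)$.
\end{theorem}

As in the Hilbert-space case, it follows that outer automorphisms stay away from
the identity.

\begin{corollary}\label{cor:aut}
Let $X$ be as in Theorem~\ref{thm:calkin}, and let $\alpha$ be a bounded
automorphism of $\cQ(X)$ with $\|\alpha-\id\|<1$. Then there is $T\in\cL(X)$ such
that
\[
        \alpha(a)=\pi(e^{T})\,a\,\pi(e^{-T})\qquad(a\in\cQ(X)).
\]
\end{corollary}

\begin{proof}
By a theorem of Zeller-Meier \cite{ZM}, see also \cite[\S18]{BD}, the principal
logarithm of a bounded automorphism with spectrum in the open right half-plane is
a derivation. Hence $\log\alpha=\ad\pi(T)$ for some $T$, and it remains to
exponentiate.
\end{proof}

\subsection{The numerical range of a derivation}

A \emph{state} of a unital Banach algebra $A$ is a functional $\psi$ with
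$\|\psi\|=\psi(1)=1$. The algebraic numerical range $V(a,A)$ is the set of values
of the states at $a$. For $T\in\cL(\ell_p)$, $1<p<\infty$, M\"uller and Tomilov
\cite[Theorems~3.4 and~3.10]{MT} showed that $V(\pi(T),\cQ(\ell_p))$ equals the
essential numerical range $W_e(T)$. They also showed that this set consists of
the limits of the sequences $\ip{T\xi_k}{\xi_k^*}$, where the $\xi_k$ are unit
vectors with finite successive supports and $\xi_k^*$ is the norming functional
of $\xi_k$. In view of Theorem~\ref{thm:calkin}, the next statement therefore
describes the numerical range of an arbitrary derivation of $\cQ(\ell_p)$.

\begin{proposition}\label{prop:nr}
Let $1<p<\infty$, let $T\in\cL(\ell_p)$, and let $\delta=\ad\pi(T)$. Then
\[
        V\bigl(\delta,\cL(\cQ(\ell_p))\bigr)
        =\{\lambda-\mu:\ \lambda,\mu\in W_e(T)\}.
\]
\end{proposition}

\begin{proof}
Write $\cQ:=\cQ(\ell_p)$. Left and right multiplications define unital linear
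isometries of $\cQ$ into $\cL(\cQ)$. Composing a state of $\cL(\cQ)$ with them
gives two states of $\cQ$. This proves the inclusion ``$\subset$''.

Let $\lambda\in W_e(T)$, and choose $\xi_k$ and $\xi_k^*$ as above. Both
sequences are weakly null, so after passing to a subsequence we may assume that
$\sum_{j\ne k}|\ip{T\xi_j}{\xi_k^*}|<\infty$. Define contractions $R,S$ on
$\ell_p$ by
\[
        R\xi:=(\ip{\xi}{\xi_k^*})_{k\ge1},
        \qquad
        S(c_k)_{k\ge1}:=\sum_kc_k\xi_k .
\]
Then $RS=I$, and $RTS-\lambda I$ is compact. Thus $u_\lambda:=\pi(R)$ and
$v_\lambda:=\pi(S)$ satisfy $u_\lambda v_\lambda=1$ and
$u_\lambda\pi(T)v_\lambda=\lambda1$. Construct $u_\mu,v_\mu$ for
$\mu\in W_e(T)$ in the same way, and fix a state $\psi$ of $\cQ$. The functional
\[
        \Lambda\mapsto\psi\bigl(u_\lambda\,\Lambda(v_\lambda u_\mu)\,v_\mu\bigr)
\]
is a state of $\cL(\cQ)$, and its value at $\delta$ is $\lambda-\mu$.
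\end{proof}

\section{Groupoid algebras and related $L^p$ examples}\label{examples}

\subsection{The orbit representation}

Until Subsection~\ref{outer} we fix $1<p<\infty$, with conjugate exponent $q$.
Let $\cG$ be a locally compact Hausdorff \'etale groupoid with compact unit space
$\Omega$, source map $s$ and range map $r$. Open \emph{bisections}, that is, open
sets on which $s$ and $r$ are injective, form a base of its topology. For
$y\in\Omega$ the convolution algebra $C_c(\cG)$ acts on $\ell_p(s^{-1}(y))$ by
the matrices
\[
        \rho_y(f):=\bigl(f(\gamma\beta^{-1})\bigr)_{\gamma,\beta\in s^{-1}(y)}.
\]
The reduced algebra $F^p_r(\cG)$ is the completion of $C_c(\cG)$ in the norm
$\sup_y\|\rho_y(f)\|$, see \cite{CGT}.

We assume that $\cG$ is \emph{minimal}, so that every orbit $r(s^{-1}(y))$ is
dense in $\Omega$. We also assume that some $\omega\in\Omega$ has \emph{trivial
isotropy}, meaning that $s(\gamma)=r(\gamma)=\omega$ only for $\gamma=\omega$.
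For a minimal groupoid this is the same as being topologically principal.

The function $y\mapsto\|\rho_y(f)\|$ is constant on orbits, since right
translations intertwine the corresponding representations. It is also lower
semicontinuous. Indeed, by choosing disjoint open bisections through finitely
many points of $s^{-1}(y)$, any finite submatrix of $\rho_y(f)$ extends to a
continuous family of submatrices of $\rho_{y'}(f)$ for $y'$ near $y$. By
minimality, $\rho_\omega$ is therefore isometric.

The map $r$ is a bijection of $s^{-1}(\omega)$ onto the orbit $O$ of $\omega$.
Hence we may regard $A:=F^p_r(\cG)$ as a closed unital subalgebra of $\cL(X)$,
where $X:=\ell_p(O)$ and
\[
        (f\xi)(y)=\sum_{r(\gamma)=y}f(\gamma)\,\xi(s(\gamma))
        \qquad(f\in C_c(\cG),\ y\in O).
\]
The subalgebra $C(\Omega)$ acts by multiplication. The adjoint of $f$ is given on
$\ell_q(O)$ by the same formula, with $f$ replaced by
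$\gamma\mapsto f(\gamma^{-1})$.

Let $e\in X$ and $e^*\in X^*$ be the standard unit vectors at $\omega$, and put
$P\xi:=\ip{\xi}{e^*}e$. For each open neighbourhood $V$ of $\omega$ in $\Omega$,
fix $h_V\in C(\Omega)$ such that
\[
        0\le h_V\le1,\qquad \supp h_V\subset V,\qquad h_V=1\text{ near }\omega .
\]
Limits in $V$ are taken as $V$ decreases. Clearly $h_V\to P$ and $h_V^2\to P$
strongly. The next lemma is an $\ell_p$ counterpart of the excision of pure
states in \cite{AAP}.

\begin{lemma}\label{lem:excision}
In the setting above:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\{ae:a\in A\}$ is dense in $X$, and $\{a^*e^*:a\in A\}$ is dense in $X^*$;
\item $\|ah_V\|\to\|ae\|$ and $\|h_Va\|\to\|a^*e^*\|$ for every $a\in A$;
\item $\|h_Vah_V-\ip{ae}{e^*}h_V^2\|\to0$ for every $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii) it suffices to prove the first assertion, since the second is the
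same statement on $\ell_q(O)$.

(i) Let $s(\gamma)=\omega$. If $f\in C_c(\cG)$ is supported in a bisection and
$f(\gamma)=1$, then $fe$ is the standard unit vector at $r(\gamma)$.

(ii) Since $h_Ve=e$, we have $\|ah_V\|\ge\|ae\|$. For the opposite estimate we
may assume that $a=f\in C_c(\cG)$. Let $\gamma_1,\dots,\gamma_n$ be the points of
the finite set $\supp f\cap s^{-1}(\omega)$. Their ranges are distinct, so
$\|fe\|^p=\sum_j|f(\gamma_j)|^p$. Given $\e>0$, choose open bisections
$B_j\ni\gamma_j$ with pairwise disjoint ranges, such that
$|f|\le|f(\gamma_j)|+\e$ on $B_j$. The compact set
$s(\supp f\setminus\bigcup_jB_j)$ does not contain $\omega$. If $V$ is disjoint
from this set, then $fh_V$ vanishes off $\bigcup_jB_j$. Its restriction to $B_j$
acts as a weighted partial permutation of norm at most $|f(\gamma_j)|+\e$, with
values supported in $r(B_j)$. Therefore
\[
        \|fh_V\|^p\le\sum_j\bigl(|f(\gamma_j)|+\e\bigr)^p .
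\]

(iii) Put $c:=a-\ip{ae}{e^*}I$, so that $Pce=0$. Given $\e>0$, choose $U$ with
$\|h_Uce\|<\e$. For small $V$ we have $h_V=h_Vh_U$, and (ii) gives
\[
        \limsup_V\|h_Vch_V\|\le\lim_V\|h_Uch_V\|=\|h_Uce\|<\e .
        \qedhere
\]
\end{proof}

\subsection{Innerness for reduced groupoid algebras}

Simplicity of $A$ is known, see \cite{BKM}. We need it with the norm control
required by Theorem~\ref{thm:spatial}.

\begin{proposition}\label{prop:ab}
The algebra $A\subset\cL(X)$ has properties \textup{(a)} and \textup{(b)} of
Theorem~\ref{thm:spatial} with $C=4$.
\end{proposition}

\begin{proof}
(a) Let $m:=\sup\{\|SaT\|:a\in A,\ \|a\|\le1\}$, and let $a,b\in A$. The
operators $ah_V^2b\in A$ converge strongly to the rank-one operator $aPb$. By
Lemma~\ref{lem:excision}(ii),
\[
        \|Sae\|\,\|T^*b^*e^*\|=\|SaPbT\|
        \le m\lim_V\|ah_V\|\,\|h_Vb\|=m\,\|ae\|\,\|b^*e^*\|.
\]
Lemma~\ref{lem:excision}(i) now gives $\|S\|\,\|T\|\le m$.

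(b) Let $x\in A$ with $\|x\|=1$. By Lemma~\ref{lem:excision}(i), there are
$a,b\in A$ with
\[
        \|ae\|<2,\qquad\|b^*e^*\|<1,\qquad\ip{bxae}{e^*}=1 .
\]
By parts (ii) and (iii) of that lemma, some $h=h_V$ satisfies
\[
        \|ah\|\le2,\qquad\|hb\|\le1,\qquad\|hbxah-h^2\|\le\tfrac12 .
\]
Let $V_0\subset\Omega$ be a non-empty open set on which $h=1$. By minimality and
compactness, there are open bisections $B_1,\dots,B_n$ with $s(B_i)\subset V_0$
whose ranges cover $\Omega$. Let $(\varphi_i)$ be a partition of unity with
$\supp\varphi_i\subset r(B_i)$. Define $f_i,g_i\in C_c(\cG)$, vanishing off $B_i$
and $B_i^{-1}$ respectively, by
\[
        f_i(\gamma):=\varphi_i(r(\gamma))^{1/q},
        \qquad
        g_i(\gamma^{-1}):=\varphi_i(r(\gamma))^{1/p}
        \qquad(\gamma\in B_i).
\]
Then $f_ih^2g_i=\varphi_i$, and
\[
        \sum_i\|g_i\xi\|^p=\|\xi\|^p,
        \qquad
        \sum_i\|f_i^*\xi^*\|^q=\|\xi^*\|^q
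        \qquad(\xi\in X,\ \xi^*\in X^*).
\]
By H\"older's inequality, $\Psi(T):=\sum_if_iTg_i$ is a contraction on $\cL(X)$.
Moreover, $\Psi(h^2)=I$. Hence $c:=\Psi(hbxah)\in A$ satisfies $\|c-I\|\le1/2$,
so that $c^{-1}\in A$ and $\|c^{-1}\|\le2$. Put
\[
        u_i:=c^{-1}f_ihb,\qquad v_i:=ahg_i .
\]
Then $\sum_iu_iTv_i=c^{-1}\Psi(hbTah)$. This operator equals $I$ for $T=x$, and
its norm is always at most $4\|T\|$.
\end{proof}

It remains to show that derivations of $A$ are spatial. We adapt the classical
argument for algebras containing a rank-one projection, see \cite{Chernoff}. The
net $(h_V)$ takes the place of that projection.

\begin{theorem}\label{thm:groupoid}
Let $1<p<\infty$, and let $\cG$ be a minimal, topologically principal, locally
compact Hausdorff \'etale groupoid with compact unit space. Then every derivation
of $F^p_r(\cG)$ is inner.
\end{theorem}

\begin{proof}
Let $\delta$ be a derivation of $A=F^p_r(\cG)$. By Proposition~\ref{prop:ab},
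$A$ is simple, so $\delta$ is bounded. Since $X$ is reflexive, a subnet of
$(\delta(h_V)e)$ converges weakly to some $\zeta\in X$. For every $a\in A$ we have
\[
        \delta(ah_V)e=\delta(a)e+a\,\delta(h_V)e .
\]
Passing to the weak limit and using Lemma~\ref{lem:excision}(ii), we obtain
\[
        \|\delta(a)e+a\zeta\|\le\|\delta\|\lim_V\|ah_V\|=\|\delta\|\,\|ae\|.
\]
Thus $D(ae):=\delta(a)e+a\zeta$ is well defined, and it extends to an operator
$D\in\cL(X)$ by Lemma~\ref{lem:excision}(i). For $a,b\in A$,
\[
        [D,a]\,be=\delta(ab)e-a\delta(b)e=\delta(a)\,be .
\]
Hence $[D,a]=\delta(a)$ for all $a\in A$. By Proposition~\ref{prop:ab} and
Theorem~\ref{thm:spatial}, $D\in A$.
\end{proof}

The spatial $L^p$ UHF algebras and the $L^p$ Cuntz algebras are the reduced
algebras of the usual UHF and Cuntz groupoids, see \cite{GL} and \cite{CGT}.
Reduced crossed products are the reduced algebras of transformation groupoids.
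This gives the following examples.

\begin{corollary}\label{cor:examples}
Let $1<p<\infty$. Every derivation of each of the following algebras is inner:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the spatial $L^p$ UHF algebras;
\item the $L^p$ Cuntz algebras $\mathcal O_n^p$, $2\le n<\infty$;
\item the reduced $L^p$ crossed product of $C(\Omega)$ by a minimal action of a
discrete group on a compact Hausdorff space $\Omega$ with at least one free
orbit, for instance by an irrational rotation of the circle.
\end{enumerate}
\end{corollary}

\subsection{A simple algebra with an outer derivation}\label{outer}

We finally show that the quantitative assumptions in Theorems~\ref{thm:main}
and~\ref{thm:spatial} cannot be replaced by simplicity. The example is a UHF
algebra renormed by a family of similarities. Renormings of this kind, and the
averaging used below to prove simplicity, appear in the work of Phillips
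\cite{Phillips1,Phillips2}. Here each similarity acts on a single tensor factor.

\begin{theorem}\label{thm:outer}
For every $1\le p<\infty$ there is a separable, simple, unital, norm-closed
algebra of operators on an $L^p$-space which has a bounded outer derivation.
\end{theorem}

\begin{proof}
Let $Y:=L^p(\{0,1\}^{\N})$ with the uniform product measure. Let
$A_m\cong M_2^{\otimes m}$ be the algebra of matrices acting on the first $m$
coordinates, and let $\cU$ be the closure of $\bigcup_mA_m$ in $\cL(Y)$. Denote
by $n_k$ and $t_k$ the matrices
\[
        \begin{pmatrix}0&1\\0&0\end{pmatrix}
        \qquad\text{and}\qquad
        \begin{pmatrix}2^k&0\\0&1\end{pmatrix}
\]
acting on the $k$th coordinate. Put $t_0:=I$, and for $a\in\cU$ set
\[
        \theta_k(a):=t_kat_k^{-1},
        \qquad
        \|a\|':=\sup_{k\ge0}\|\theta_k(a)\|.
\]
The set $B:=\{a\in\cU:\|a\|'<\infty\}$ is a Banach algebra under $\|\cdot\|'$.
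The map $a\mapsto\bigoplus_k\theta_k(a)$ represents it isometrically on the
$L^p$-space $\ell_p(Y)$. Since $\theta_k$ fixes $A_m$ pointwise for $k>m$, we
have $A_m\subset B$. Let $A$ be the closure of $\bigcup_mA_m$ in $B$. By
approximation,
\begin{equation}\label{eq:tail}
        \lim_{k\to\infty}\|\theta_k(a)-a\|=0\qquad(a\in A).
\end{equation}

We first prove that $A$ is simple. Let $\Gamma_m$ be the finite group of signed
permutation matrices in $A_m$. It consists of isometries and spans $A_m$. Hence
\[
        E_m(a):=|\Gamma_m|^{-1}\sum_{g\in\Gamma_m}gag^{-1}
\]
is a contraction on $\cU$ whose range commutes with $A_m$. For $a\in A_m$ we have
$E_m(a)=\tau(a)I$, where $\tau$ is the normalised trace. Thus $\tau$ extends
continuously to $\cU$, and $E_m(a)\to\tau(a)I$ for every $a\in\cU$. Averaging
over signed permutations in the later tensor factors shows, in the same way, that
the normalised partial traces extend to contractive projections
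$R_m:\cU\to A_m$. They satisfy
\[
        R_m(a)\to a,\qquad
        \tau(R_m(a)y)=\tau(ay)\qquad(a\in\cU,\ y\in A_m).
\]

Let $0\ne x\in A$. Then $R_l(x)\ne0$ for some $l$, so there is $y\in A_l$ such
that $a:=xy$ satisfies $\tau(a)=1$. Using \eqref{eq:tail}, choose $m$ with
\[
        \|E_m(a)-I\|\le\tfrac13,
        \qquad
        \|\theta_k(a)-a\|\le\tfrac13\quad(k>m).
\]
The element $b:=E_m(a)$ lies in the ideal of $A$ generated by $x$. For $k\le m$
we have $\theta_k(b)=b$, because $t_k\in A_m$. For $k>m$ the operator $t_k$
commutes with $\Gamma_m$, so $\theta_k(b)-b=E_m(\theta_k(a)-a)$. Therefore
$\|b-I\|'\le2/3$, and $b$ is invertible in $A$. Thus $A$ is simple.

Now put $d:=\sum_{k\ge1}2^{-k}n_k\in\cU$. We have $\|n_k\|=1$ and
\begin{equation}\label{eq:d}
        \theta_k(d)-d=(1-2^{-k})\,n_k\qquad(k\ge1),
\end{equation}
so $d\in B$. Since $n_k$ commutes with $A_m$ for $k>m$, we have
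$[d,A_m]\subset A_m$. Hence $\delta(a):=[d,a]$ defines a bounded derivation of
$A$. Suppose that $\delta=\ad c$ with $c\in A$. Then $d-c$ commutes with every
$t_k$, and so $\theta_k(c)-c=\theta_k(d)-d$ for all $k$. By \eqref{eq:d}, this
contradicts \eqref{eq:tail}. Thus $\delta$ is outer.
\end{proof}

\section{Possible extensions}\label{extensions}

\subsection{Other quotients of $\cL(X)$}

Theorem~\ref{thm:main} applies whenever the identity factors, with a uniform
bound, through the elements of norm one of a quotient of $\cL(X)$. For example,
let $X=\ell_p(\Gamma)$, $1\le p<\infty$, or $X=c_0(\Gamma)$, where $\Gamma$ is
any infinite set. The quotient of $\cL(X)$ by its unique maximal ideal has this
property, see \cite{AHK}. All its derivations are therefore inner. Our arguments
do not cover non-simple Calkin algebras, such as that of $L^p[0,1]$ for $p\ne2$.
There the element supplied by Lemma~\ref{lem:growth} may lie in a proper ideal.

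\subsection{Higher cohomology}

Lemma~\ref{lem:growth} depends on the fact that a derivation integrates to an
entire group of automorphisms. Cocycles of higher degree have no evident analogue
of this property. We do not know whether $H^n(\cQ(\ell_p),\cQ(\ell_p))$ vanishes
for $n\ge2$ and $p\ne2$.

\end{document}
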